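# Decomposing Dense Sets as Sumsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a subset $S$ of a finite abelian group of order $N$ can be written as $A+B$ with $|A|,|B|\ge 2$. Gyarmati, Konyagin and Sárközy showed that the largest subset of $\mathbb F_p$ with no such decomposition misses at least $cp/\log p$ and at most $Cp\log\log p/\sqrt{\log p}$ elements. We close this gap. In every finite abelian group, the number of missing elements has order $N/\log N$.

For random sets in groups of odd order we find the sharp threshold. A decomposition exists, and can be found in nearly linear time, until the density of the missing elements reaches $(\log 2)^2/\log N$. Beyond that density there is none.

We also require both summands to have at least $K$ elements. When $K/\log N\to\infty$ and $K\le N^{1/7}$, the largest set with no such decomposition misses $(1+o(1))(N/K)\log(K/\log N)$ elements.

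## 1 Introduction

This paper concerns a basic inverse problem of additive number theory: given a set $S$, decide whether it is a sumset
$$S=A+B=\{a+b: a\in A,\ b\in B\},$$
and if so, find the summands. A set that has no such representation with $|A|,|B|\ge2$ is called *primitive*. Most sets are primitive, whereas a set that fills almost the whole group is not. We ask where the change takes place, both for random sets and in the worst case.

Let $G$ be an abelian group of order $N$, and let $K\ge2$ be an integer. We call $S\subseteq G$ *$K$-decomposable* if $S=A+B$ with $|A|,|B|\ge K$, and we define
$$h_K(G)=\min\{|H| : G\setminus H\text{ is not $K$-decomposable}\}.$$
The largest primitive subset of $G$ therefore has $N-h_2(G)$ elements. Gyarmati, Konyagin and Sárközy [8] proved that
$$c\,\frac{p}{\log p}\ \le\ h_2(\mathbb F_p)\ \le\ C\,\frac{p\log\log p}{\sqrt{\log p}}\tag{1}$$
for absolute constants $c,C>0$; see also [9]. To our knowledge, these are the best previous bounds.

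### 1.1 Notation

Logarithms are natural. Throughout,
$$L=\log N,\qquad \gamma=(\log 2)^2=0.4804\ldots$$
We write $H=G\setminus S$. The set $H$ is *$q$-random* if it contains each element of $G$ independently with probability $q$. The notation $o(1)$ and the phrase "with high probability" refer to $N\to\infty$, uniformly over the groups of order $N$.

### 1.2 Decompositions and sinks

Once $B$ is fixed, the largest possible first summand is
$$A_B=\{a\in G: a+B\subseteq S\}.$$
Hence $B$ is a summand of $S$ if and only if
$$\text{for every } s\in S\text{ there is } b\in B\text{ with } s-b+B\subseteq S,\tag{2}$$
and in that case $S=A_B+B$.

It is useful to express (2) in terms of graphs. Given $b_1,\dots,b_k\in G$ and $s\in G$, let $D_s$ be the directed graph on $\{1,\dots,k\}$ with arcs
$$i\to j\iff i\ne j\ \text{ and }\ s+b_j-b_i\in H .$$
A *sink* is a vertex with no outgoing arc. For $B=\{b_1,\dots,b_k\}$, condition (2) says exactly that $D_s$ has a sink for every $s\in S$. We will estimate the probability that these graphs have no sink, taking $B$ random to construct decompositions and $H$ random to rule them out.

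### 1.3 Main results

Our first result shows that the left side of (1) is the true order of magnitude, in every abelian group.

**Theorem 1.** *For every abelian group $G$ of sufficiently large order $N$,*
$$\frac15\,\frac{N}{\log N}\ <\ h_2(G)\ \le\ (\gamma+o(1))\,\frac{N}{\log N}.$$
*If $|H|\le N/(5\log N)$, a randomized algorithm finds a decomposition of $G\setminus H$ with high probability, using $O(N\log N)$ group operations and table lookups.*

In particular, the largest primitive subset of $\mathbb F_p$ has $p-\Theta(p/\log p)$ elements. We do not determine the leading constant in this worst-case problem. For random sets, the constant is $\gamma$.

**Theorem 2.** *Fix $0<\varepsilon<\gamma$, and let $H$ be $q$-random.*

*(a) If $(\gamma+\varepsilon)/L\le q\le 1/2$, then $G\setminus H$ is primitive with high probability.*

*(b) Suppose that $N$ is odd. There is a set $B$ with $2\le |B|=O_\varepsilon(L)$, depending only on $G$ and $\varepsilon$, with the following property. If $q\le(\gamma-\varepsilon)/L$, then with high probability $G\setminus H=A_B+B$ and $|A_B|\ge 2$.*

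When both summands must have more than logarithmic size, we obtain an asymptotic formula in the worst case as well.

**Theorem 3.** *For every $0<\varepsilon<1$ there is a constant $\kappa$ such that the following holds for all sufficiently large $N$. If $\kappa L\le K\le N^{1/7}$, then*
$$(1-\varepsilon)\,\frac NK\log\frac KL\ \le\ h_K(G)\ \le\ (1+\varepsilon)\,\frac NK\log\frac KL .$$

Since $h_K(G)$ is nonincreasing in $K$, Theorems 1 and 3 together determine its order of magnitude for all $2\le K\le N^{1/7}$. We have not tried to optimize the exponent $1/7$.

### 1.4 Relationship to sumsets with equal summands

Green asked for the size of the largest subset of $\mathbb F_p$ that is not of the form $A+A$. Alon [2] showed that the number of missing elements lies between $p^{1/2}$ and $p^{2/3}$, up to logarithmic factors, and Alon and Pham [4] lowered the upper exponent to $3/5$. These upper bounds use the fact that a random set meets every large sumset, as in the theory of random Cayley graphs.

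We borrow this idea to exclude decompositions in which both summands are large. It does not apply when one summand has logarithmic size, because $S$ then contains many sumsets of that shape. In that range we show instead that each of these sumsets leaves some element of $S$ uncovered. It is this range that determines the threshold.

### 1.5 Other related work

Primitive sets of integers go back to Ostmann. Wirsing [13] proved that almost all infinite sets of integers are primitive, and Shitov [12] proved the analogue for finite sets. Sárközy [11] studied the decomposition problem in $\mathbb F_p$ for the quadratic residues. Alon, Granville and Ubis [3] counted the sumsets in $\mathbb F_p$. Abboud, Fischer, Safier and Wallheimer [1] proved that recognizing sets of the form $A+A$ is NP-complete.

For $\mathbb F_p$, the order of the lower bound in Theorem 1 is due to [8]. We include a proof because it gives an explicit constant and an algorithm in every abelian group. The optimization that produces $(\log 2)^2$ is the familiar one from the analysis of Bloom filters [5].

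## 2 Proof of the main theorems

The proofs rest on three key lemmas, stated in Section 2.4 and proved in Section 4. Two elementary facts are deferred to Section 5.

### 2.1 Theorem 2: the threshold for random sets

*Part (a).* Apply Lemma 1 with $K=2$. Here $k_0=O(L^2)$, and Lemma 4 gives
$$\rho\ \ge\ qe^{-\gamma/q}\ \ge\ \frac{\gamma}{L}\,N^{-\gamma/(\gamma+\varepsilon)} .$$
Thus $\rho N/k_0^4$ is at least a fixed positive power of $N$, while $\log(k_0N^{k_0})=O(L^3)$. All three terms in (3) tend to zero.

*Part (b).* Put $q_0=(\gamma-\varepsilon)/L$ and $k=\lceil(\log2)/q_0\rceil$. By Lemma 5, there is a set $B=\{b_1,\dots,b_k\}$ whose differences $b_j-b_i$, $i\ne j$, are nonzero and distinct. For each fixed $s$, the arcs of $D_s$ are then present independently with probability $q$.

We have $(1-q)^{k-1}\ge(1-q_0)^{k-1}=\frac12+o(1)$. Therefore
$$\mathrm P\{D_s\text{ has no sink}\}=\bigl(1-(1-q)^{k-1}\bigr)^k\le 2^{-(1-o(1))k}\le N^{-(1-o(1))\gamma/(\gamma-\varepsilon)} .$$
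This is $o(1/N)$, so with high probability every $D_s$ has a sink, and $S=A_B+B$. With high probability we also have $|S|\ge N/2$, and then $|A_B|\ge|S|/k\ge2$. ∎

### 2.2 Theorem 1: the largest primitive set

For the upper bound, fix a small $\varepsilon>0$ and let $H$ be $q$-random with $q=(\gamma+\varepsilon)/L$. With high probability $|H|\le(\gamma+2\varepsilon)N/L$, and $G\setminus H$ is primitive by Theorem 2(a).

For the lower bound, let $H$ be any set with $|H|\le qN$, where $q=1/(5L)$. Draw $b_1,\dots,b_k$ as in Lemma 2, so that $k=\Theta(L)$. The probability that some $D_s$ has no sink is at most
$$N\cdot e^2\sqrt k\,N^{-1.02}=o(1).$$
The $b_i$ are distinct with probability at least $1-k^2/N$. Hence, with high probability, $S=A_B+B$ with $|B|=k\ge2$ and $|A_B|\ge|S|/k\ge2$. Computing $A_B$ and checking the identity take $O(Nk)$ operations. ∎

### 2.3 Theorem 3: large summands

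Write $\lambda=\log(K/L)$. Then $\lambda\ge\log\kappa$, which we make as large as needed in terms of $\varepsilon$. Also $\lambda/K\le1/L$.

*Upper bound.* Let $H$ be $q$-random with $q=(1+\varepsilon/2)\lambda/K$. Then $N^{-1/7}\le 1/K\le q\le1/2$. Put $y_k=(1-q)^{k-1}$. The sequence $ky_k$ is nonincreasing for $k\ge1/q$, so for all $k\ge K$,
$$ky_k\le Ky_K\le2Ke^{-qK}=2Le^{-\varepsilon\lambda/2}\le L/20 .$$
In particular $y_k\le1/2$, and so $(1-y_k)^k\ge e^{-2ky_k}\ge N^{-1/10}$.

In Lemma 1 we therefore have $\rho\ge N^{-1/10}$ and $k_0\le N^{1/7+o(1)}$. Since $\frac9{10}-\frac47>\frac17$, the bound (3) tends to zero. With high probability, then, $G\setminus H$ is not $K$-decomposable and $|H|\le(1+\varepsilon)\lambda N/K$.

*Lower bound.* Let $H$ be any set with $|H|\le qN$, where $q=(1-\varepsilon)\lambda/K\le 1/L$. We build $B$ in two stages.

First let $B_0$ be a uniformly random $K$-element subset of $G$. For each $a\in G$ and all large $N$,
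$$\mathrm P\{a+B_0\subseteq S\}\ \ge\ \Bigl(1-\frac{qN}{N-K}\Bigr)^K\ \ge\ u_0:=e^{-(1-\varepsilon/2)\lambda}.$$
We may therefore fix $B_0$, together with a set $U$ of $\lceil u_0N\rceil$ elements such that $U+B_0\subseteq S$. Since $u_0N\ge1$, the density $u=|U|/N$ satisfies $u_0\le u\le2u_0\le1/2$.

Next put $m=\lceil16L/u\rceil$, so that
$$m\le 17L/u_0=17Ke^{-\varepsilon\lambda/2}.$$
For large $\kappa$ this gives $m\le K$ and $5qm\le85\lambda e^{-\varepsilon\lambda/2}\le1/e$. By Lemma 3 and a union bound over $s$, there are $b_1,\dots,b_m$ such that every $D_s$ has a sink $i$ with $s-b_i\in U$.

Set $B=B_0\cup\{b_1,\dots,b_m\}$. Given $s\in S$, take such a sink $i$ and let $a=s-b_i$. Then $a+B_0\subseteq S$ because $a\in U$. For $j\neq i$ we have $a+b_j\in S$ because $i$ is a sink. Finally, $a+b_i=s\in S$. Thus (2) holds, and $S=A_B+B$.

The sizes satisfy $K\le|B|\le2K$ and $|A_B|\ge|S|/(2K)\ge K$. So $S$ is $K$-decomposable. ∎

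### 2.4 Key lemmas

The first lemma excludes all decompositions of a random set at once.

**Lemma 1 (Random obstruction).** *Let $N$ be sufficiently large, let $K\ge2$, and let $H$ be $q$-random with $N^{-1/7}\le q\le1/2$. Put*
$$k_0=\lceil 2L/q\rceil,\qquad \rho=\inf_{k\ge K}\bigl(1-(1-q)^{k-1}\bigr)^k,$$
*where the infimum is over integers. The probability that $G\setminus H$ is $K$-decomposable is at most*
$$e^{-N/16}+N^{-k_0}+k_0N^{k_0}\exp\Bigl(-\frac{\rho N}{2k_0^4}\Bigr).\tag{3}$$

The other two lemmas produce sinks for an arbitrary set $H$. In this setting the arcs of $D_s$ can be strongly dependent.

**Lemma 2 (Existence of a sink).** *Let $|H|\le qN$ with $0<q\le1/10$. Let $k=\lfloor 1/(2\sqrt e\,q)\rfloor$, and let $b_1,\dots,b_k$ be independent and uniform on $G$. For every $s\in G$,*
$$\mathrm P\{D_s\text{ has no sink}\}\le e^2\sqrt k\;e^{-0.204/q}.$$

**Lemma 3 (A sink in a prescribed set).** *Let $|H|\le qN$, and let $U\subseteq G$ have density $u\in(0,1/2]$. Put $m=\lceil16L/u\rceil$ and suppose that $5qm\le1/e$. Let $b_1,\dots,b_m$ be independent and uniform on $G$. For every $s\in G$, with probability at least $1-3N^{-2}$, the graph $D_s$ has a sink $i$ with $s-b_i\in U$.*

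## 3 Probabilistic and enumerative tools

We use three standard results.

**Proposition 1 (Chernoff bounds; see [7]).** *If $X$ is binomial with mean $\mu$ and $0<\delta\le1$, then*
$$\mathrm P\{X\le(1-\delta)\mu\}\le e^{-\delta^2\mu/2},\qquad \mathrm P\{X\ge(1+\delta)\mu\}\le e^{-\delta^2\mu/3}.$$

**Proposition 2 (Harris [10]).** *Let $H$ be $q$-random. If the events $E_1,\dots,E_k$ are each preserved by adding elements to $H$, then $\mathrm P\{\bigcap_i E_i\}\ge\prod_i\mathrm P\{E_i\}$.*

**Proposition 3 (Labelled trees; see [6]).** *There are $n^{n-1}$ rooted trees on $n$ labelled vertices. Their generating function $T(z)=\sum_{n\ge1}n^{n-1}z^n/n!$ satisfies $T(te^{-t})=t$ for $0\le t\le1$.*

## 4 Proof of the key lemmas

### 4.1 Proof of Lemma 1

By Proposition 1, $|S|\ge N/4$ except with probability $e^{-N/16}$. Suppose that $|S|\ge N/4$ and that $S=A+B$ with $|A|\ge|B|\ge K$. Since $|A||B|\ge|S|$, we have $|A|\ge\sqrt N/2$. We distinguish two cases.

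*Case 1: $|B|\ge k_0$.* Choose $B'\subseteq B$ with $|B'|=k_0$. The translates $a+B'$ and $a'+B'$ meet only if $a-a'\in B'-B'$, and this set has at most $k_0^2$ elements. A greedy choice therefore gives at least $|A|/k_0^2$ pairwise disjoint translates $a+B'$ with $a\in A$. Since $k_0\le3LN^{1/7}$, this number is at least $t:=2k_0$ for large $N$.

Thus $H$ avoids $t$ disjoint translates of some $k_0$-element set. A union bound over the set and the translates shows that this has probability at most
$$N^{k_0}N^{t}(1-q)^{k_0t}\le N^{k_0+t-2t}=N^{-k_0}.$$

*Case 2: $K\le|B|<k_0$.* Fix $B$ and write $k=|B|$. For $s\in G$, let $E_s$ be the event that $s\notin H$ and that $H$ meets each of the $k$ sets
$$s-b+(B\setminus\{b\}),\qquad b\in B .$$
If any $E_s$ occurs, then (2) fails, so $B$ is not a summand of $S$.

Each displayed set has $k-1$ elements and does not contain $s$. The event that $H$ meets all of them is therefore independent of $\{s\notin H\}$. By Proposition 2,
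$$\mathrm P\{E_s\}\ \ge\ (1-q)\bigl(1-(1-q)^{k-1}\bigr)^k\ \ge\ \rho/2 .$$
This bound holds whatever additive structure $B$ has.

The event $E_s$ depends only on $H\cap(s+B-B)$. The sets $s+B-B$ and $s'+B-B$ meet only if $s-s'\in B-B+B-B$, and this set has at most $k^4$ elements. We can therefore choose at least $N/k^4$ values of $s$ for which the sets $s+B-B$ are pairwise disjoint. The corresponding events $E_s$ are independent, so
$$\mathrm P\{B\text{ is a summand of }S\}\le(1-\rho/2)^{N/k^4}\le\exp\Bigl(-\frac{\rho N}{2k_0^4}\Bigr).$$
There are at most $k_0N^{k_0}$ choices for $B$. Adding the three probabilities gives (3). ∎

### 4.2 Proof of Lemma 2

The arcs of $D_s$ are not independent, but the arcs of any fixed forest are. We therefore use forests as witnesses for the absence of a sink.

Let $\mathcal F_k$ be the set of rooted forests on $\{1,\dots,k\}$ in which every tree has at least two vertices. We orient each edge toward the root of its tree, and write $c(F)$ for the number of trees in $F$.

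Suppose that $D_s$ has no sink, and select one outgoing arc at each vertex. Let the selected subgraph have $c$ connected components. Each component contains exactly one directed cycle, of length at least two. Deleting one arc from each cycle leaves a member of $\mathcal F_k$ with $c$ trees, and at least $2^c$ different forests arise in this way. Hence
$$\mathbf 1\{D_s\text{ has no sink}\}\ \le\ \sum_{F\in\mathcal F_k}2^{-c(F)}\,\mathbf 1\{F\subseteq D_s\}.$$

Fix $F$. The vector $(b_1,\dots,b_k)$ corresponds bijectively to its values at the roots together with the differences $b_j-b_i$ along the $k-c(F)$ arcs. These differences are therefore independent and uniform on $G$, and $\mathrm P\{F\subseteq D_s\}\le q^{k-c(F)}$. It follows that
$$\mathrm P\{D_s\text{ has no sink}\}\ \le\ W_k:=\sum_{F\in\mathcal F_k}2^{-c(F)}q^{k-c(F)}.$$

In this sum, a tree on $n\ge2$ vertices contributes a factor $q^{n-1}/2$. The exponential formula gives
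$$\sum_{j\ge0}W_j\frac{z^j}{j!}=\exp\Bigl(\frac{T(qz)-qz}{2q}\Bigr).$$
Take $z=x/q$ with $x=1/(2\sqrt e)$, so that $T(x)=1/2$ by Proposition 3. All terms of the series are nonnegative, so
$$W_k\le k!\,(q/x)^k\exp\Bigl(\frac{1/2-x}{2q}\Bigr).$$
Now $k!\le e\sqrt k\,(k/e)^k$ and $x/q-1\le k\le x/q$. Therefore
$$W_k\le e^2\sqrt k\,\exp\Bigl(-\frac{3x/2-1/4}{q}\Bigr).$$
Since $3x/2-1/4=0.2048\ldots$, the lemma follows. ∎

### 4.3 Proof of Lemma 3

Call an index $i$ *marked* if $s-b_i\in U$, and let $I$ be the set of marked indices. Its size is binomial with mean $um\ge16L$. By Proposition 1,
$$um/2\le|I|\le2um\tag{4}$$
except with probability at most $2N^{-2}$.

Condition on a set $I$ that satisfies (4). The $b_j$ remain independent. A marked $b_j$ is uniform on a set of size $uN$, and an unmarked $b_j$ is uniform on a set of size at least $N/2$.

Suppose that no marked vertex is a sink. Put $r=\lfloor|I|/2\rfloor\ge2L$, and extract a witness in $r$ steps. At step $t$, let $i_t$ be the smallest marked index not yet used. Choose an arc $i_t\to j_t$, and declare both endpoints used. An unused marked index always exists, since at most $2(t-1)<|I|$ indices were used before step $t$. Note that $i_t$ is determined by $I$ and $j_1,\dots,j_{t-1}$.

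Now fix a possible sequence $j_1,\dots,j_r$. Condition on the values $b_j$ at all indices used before step $t$. These values determine whether the first $t-1$ arcs are present. We bound the conditional probability of the arc $i_t\to j_t$ in two cases.

- If $j_t$ was used before step $t$, the probability is at most $q/u$, by the randomness of $b_{i_t}$.
- If $j_t$ is new, we also condition on $b_{i_t}$ and use the randomness of $b_{j_t}$. The probability is at most $q/u$ if $j_t$ is marked, and at most $2q$ otherwise.

At most $r$ unmarked indices are ever used. Whatever $j_1,\dots,j_{t-1}$ are, the sum of these bounds over all choices of $j_t$ is therefore at most
$$(|I|+r)\frac qu+2qm\le5qm\le\frac1e .$$
Summing successively over $j_r,j_{r-1},\dots,j_1$, we find that a witness exists with conditional probability at most $e^{-r}\le N^{-2}$. Adding the probability that (4) fails completes the proof. ∎

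## 5 Supporting lemmas

**Lemma 4.** *For $0<q<1$ and every integer $k\ge2$,*
$$\bigl(1-(1-q)^{k-1}\bigr)^k\ge qe^{-\gamma/q}.$$

*Proof.* Let $f(y)=\log y\,\log(1-y)$ on $(0,1)$. Then $y(1-y)f'(y)=g(y)$, where
$$g(y)=(1-y)\log(1-y)-y\log y.$$
We have $g(0+)=g(1/2)=0$, and $g''(y)=1/(1-y)-1/y<0$ on $(0,1/2)$. Hence $g>0$ on that interval. Since $f(y)=f(1-y)$, it follows that $f\le f(1/2)=\gamma$.

With $y=e^{-q(k-1)}$, we obtain
$$\bigl(1-(1-q)^{k-1}\bigr)^{k-1}\ge(1-y)^{k-1}=e^{-f(y)/q}\ge e^{-\gamma/q}.$$
The remaining factor $1-(1-q)^{k-1}$ is at least $q$. ∎

**Lemma 5.** *If $N$ is odd and $k^4+k^2<N$, then $G$ contains $b_1,\dots,b_k$ whose differences $b_j-b_i$, $i\ne j$, are nonzero and distinct.*

*Proof.* Choose the $b_i$ independently and uniformly. We must avoid at most $k^2$ equations $b_i=b_j$ with $i\ne j$. We must also avoid at most $k^4$ equations $b_j-b_i=b_{j'}-b_{i'}$ with $i\ne j$, $i'\ne j'$ and $(i,j)\ne(i',j')$.

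In each equation, some variable has coefficient $\pm1$ or $\pm2$ after like terms are collected. Multiplication by $2$ is a bijection of $G$, so each equation holds with probability $1/N$. The union bound completes the proof. ∎
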